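# Causal Identifiability of Gaussian Time Series Observed at Unknown Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time series are often recorded more slowly than the underlying system evolves, and the dependence structure of the recorded series may then differ greatly from the causal structure of the system. For linear systems, the standard way to recover the causal structure is to assume non-Gaussian errors and a known sampling rate. The Gaussian case is commonly regarded as unidentifiable. We determine how much is actually lost in that case. We consider first-order structural vector autoregressions with independent errors, arbitrary lagged effects, and acyclic instantaneous effects among variables of equal error variance. The gaps between observations may be random and unrecorded, with an unknown distribution. For every causal structure with at least one edge and almost all of its parameters, the law of two consecutive observations determines the graphs, the error variances, the instantaneous effects and the gap distribution. It also determines the lagged effects, except that one sign per connected component is lost when all gaps are even. For regular subsampling at an unknown rate, second moments suffice. We also give explicit conditions that replace genericity, and confidence regions that account for uncertainty about both the graphs and the sampling rate.

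**MSC:** 62D20, 62H22, 62M10.

**Keywords:** causal discovery, subsampling, structural vector autoregression, equal error variances, identifiability.

## 1. Introduction

The order of events in time is among the most useful clues for separating causes from effects. It can be read off directly only when measurements keep pace with the system. In neuroimaging, ecology and economics they often do not, and the number of causal steps between two measurements is usually unknown. Indirect effects then look direct, direct effects may cancel, and lagged effects appear to be instantaneous [4].

The underlying difficulty is aliasing. A linear system with transition matrix $A$ that is observed every $k$ steps reveals $A^k$, and a matrix has many roots. Phillips [13] and Hansen and Sargent [8] studied the continuous-time version of this problem, and Palm and Nijman [11] studied missing observations in discrete time. Generic identifiability is known when some variables are recorded at the fast rate [1]. Graphical methods apply when all variables are subsampled, even at an unknown rate, but in general they return a class of candidate graphs [6, 9, 14].

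The closest work is that of Gong et al. [7] and Tank, Fox and Shojaie [16]. Gong et al. give examples in which second moments do not determine $A$, and they obtain identifiability from non-Gaussian errors. Tank, Fox and Shojaie extend this approach to instantaneous effects and mixed frequencies. In both cases the identifiability theory uses independent component analysis and a fixed, known sampling scheme. These results leave open whether the Gaussian counterexamples are typical or exceptional, and whether the sampling scheme is itself identifiable. We are not aware of an earlier answer for models with unknown graphs.

In this article we show that the counterexamples are exceptional within every causal structure that has an edge, and we describe the remaining ambiguity exactly. Competing models may have any graphs and any sampling scheme. The reason is that each root of the observed transition matrix implies an innovation covariance, and a wrong root almost never implies one that the causal model can produce. Hansen and Sargent [8] used positive semidefiniteness of this implied covariance to reduce the number of aliases. We use the polynomial equations that it has to satisfy.

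Section 2 introduces the model. Section 3 contains the main theorem. Section 4 gives two results that need no genericity assumption, and Section 5 constructs confidence regions. Section 6 discusses limitations.

## 2. Background

This section describes the causal model, the constraints that it places on the innovation covariance, and the sampling scheme.

### 2.1. Structural Vector Autoregressions

Let $(X_t)_{t\in\mathbb Z}$ be the stationary $d$-dimensional process that solves
$$
X_t=BX_t+CX_{t-1}+\varepsilon_t,\qquad \varepsilon_t\overset{\text{i.i.d.}}{\sim}N(0,D), \tag{1}
$$
where $D$ is diagonal with positive diagonal entries. For $i\ne j$, the *instantaneous graph* has the edge $i\to j$ if $B_{ji}\neq0$, and the *lagged graph* has this edge if $C_{ji}\ne0$. Let $\Theta$ be the set of parameters $\theta=(B,C,D)$ that satisfy the following conditions.

* **(A1)** The matrix $B$ has zero diagonal, and the instantaneous graph is acyclic.
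* **(A2)** If $B_{ji}\ne0$, then $D_{ii}=D_{jj}$.
* **(A3)** The transition matrix $A=(I-B)^{-1}C$ has spectral radius less than one.

The lagged graph may contain cycles. When $B=0$, condition (A2) is vacuous and the error variances are arbitrary. This is the Gaussian version of the model in [7]. When $D=\sigma^2I$, any acyclic instantaneous graph is allowed, as in the equal-variance models of Peters and Bühlmann [12]. For static models with equal variances within groups, see [18].

The innovation covariance $\Omega$ and the stationary covariance $\Sigma$ satisfy
$$
\Omega=(I-B)^{-1}D(I-B)^{-T},\qquad \Sigma=A\Sigma A^T+\Omega,\qquad \operatorname{Cov}(X_k,X_0)=A^k\Sigma. \tag{2}
$$
The total effect of an intervention on variable $i$ on the value of variable $j$ after $h\geq 0$ steps is the $(j,i)$ entry of $A^h(I-B)^{-1}$. Throughout, primes mark the quantities that belong to a competing parameter $\theta'$.

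Conditions (A1) and (A2) can be expressed through polynomial equations in $\Omega$. For a partition $\mathcal Q$ and an ordering $\pi$ of $\{1,\dots,d\}$, let $\mathcal V(\mathcal Q,\pi)$ be the set of complex symmetric matrices $\Psi$ with the following two properties. First, $\Psi$ is block diagonal with respect to $\mathcal Q$. Second, if $i_1,\dots,i_m$ are the elements of a block in the order $\pi$, then
$$
\det \Psi_{\{i_1,\dots,i_l\},\{i_1,\dots,i_l\}}=(\Psi_{i_1i_1})^l,\qquad l=1,\dots,m. \tag{3}
$$
Let $\mathcal V$ be the union of these finitely many algebraic sets. The next lemma is a blockwise form of the description of equal-variance models through conditional variances [5, 15].

**Lemma 2.1.** *A real positive definite matrix $\Omega$ arises as in (2) from a pair $(B,D)$ satisfying (A1) and (A2) if and only if $\Omega\in\mathcal V$. This pair is unique. Whenever $\Omega\in\mathcal V(\mathcal Q,\pi)$, it is obtained from the Cholesky decomposition of $\Omega$ in the order $\pi$.*

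*Proof.* For each $\pi$ there is a unique factorization
$$
\Omega=(I-B_\pi)^{-1}D_\pi(I-B_\pi)^{-T}
$$
with $D_\pi$ diagonal and $B_\pi$ strictly lower triangular in the order $\pi$. The matrix $\Omega$ is block diagonal with respect to $\mathcal Q$ exactly when $B_\pi$ is. In that case the entries of $D_\pi$ are the ratios of consecutive minors in (3), so (3) says that $D_\pi$ is constant on blocks. Hence $\Omega\in\mathcal V(\mathcal Q,\pi)$ implies that $(B_\pi,D_\pi)$ satisfies (A1) and (A2). For the converse, take a topological order and the connected components of the instantaneous graph.

The same argument shows that these components form the finest partition for which $\Omega$ is block diagonal. They are therefore determined by $\Omega$. On each component we have a Gaussian acyclic linear model with equal error variances. The covariance matrix of such a model determines its coefficients and its error variance [12, Theorem 1]. ∎

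### 2.2. Observation at Unknown Times

We observe $Y_m=X_{T_m}$ at integer times $0=T_0<T_1<\cdots$ that are independent of $(X_t)$. The gaps $T_m-T_{m-1}$ have a common distribution $\nu$ on $\{1,2,\dots\}$, but they need not be independent. Neither the times nor $\nu$ are known. We speak of *regular subsampling at rate $k$* when $\nu$ is the point mass at $k$.

**Example 2.2.** Let $B=0$, $D=I$, $k=2$ and
$$
A=\begin{pmatrix}a&0\\ t&b\end{pmatrix},\qquad 0<b<a<1,\quad t\ne0.
$$
The data determine $\Sigma$ and $A^2$. The square roots of $A^2$ are $\pm A$ and $\pm R$, where
$$
R=\begin{pmatrix}a&0\\ t\frac{a+b}{a-b}&-b\end{pmatrix}.
$$
Thus $A^2$ does not determine even the absolute size of the effect. However, $\pm R$ would require the innovation covariance $\Sigma-R\Sigma R^T$, whose off-diagonal entry is
$$
-\frac{2abt}{(1-ab)(a-b)}\neq0.
$$
These two roots are therefore incompatible with independent innovations.

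## 3. Generic Identifiability

A statement about almost all dense coefficient matrices would say nothing about sparse systems. We therefore prove identifiability within each causal structure separately, while letting the competing model range over all of $\Theta$.

### 3.1. The Identified Set

A *structure* is a triple $S=(G_0,G_1,\mathcal P)$. Here $G_0$ is a directed acyclic graph, $G_1$ is a directed graph without loops, and $\mathcal P$ is a partition of the nodes such that every edge of $G_0$ lies within a block. Let $\Theta(S)$ be the set of $\theta\in\Theta$ for which

* $B$ is supported on $G_0$,
* $C$ is supported on $G_1$ and the diagonal, and
* $D$ is constant on the blocks of $\mathcal P$.

In terms of its free entries, $\Theta(S)$ is a nonempty open subset of some $\mathbb R^N$. The *components* of $S$ are the connected components of $G_0\cup G_1$, with directions ignored. Let $\mathcal J(S)$ be the set of diagonal matrices whose diagonal entries are $\pm1$ and constant on each component.

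**Theorem 3.1.** *Let $S$ be a structure with at least one edge. There is a Lebesgue null set $\mathcal N(S)\subset\Theta(S)$ with the following property. Let $\theta\in\Theta(S)\setminus\mathcal N(S)$, let $\theta'\in\Theta$, and let $\nu,\nu'$ be any gap distributions. Then $(Y_0,Y_1)$ has the same law under $(\theta,\nu)$ and $(\theta',\nu')$ if and only if*
$$
\nu'=\nu,\qquad B'=B,\qquad D'=D,\qquad C'=CJ \tag{4}
$$
*for some $J\in\mathcal J(S)$ such that $J^k=I$ whenever $\nu(k)>0$.*

**Remark 3.2.** Outside $\mathcal N(S)$, both graphs and the absolute values of all effects are identified. If an odd gap has positive probability, then $J=I$ and the whole model is identified. If all gaps are even, the parameters in (4) generate the same law for the entire observed series, so longer records cannot resolve the signs. Knowing the sign of one nonzero coefficient $C_{ii}$ in each component does resolve them. The null set does not depend on $\nu$.

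The proof rests on two statements, which we establish afterwards.

**Lemma 3.3.** *Let $K\sim\nu$. The law of $(Y_0,Y_1)$ determines $\Sigma$ and the law of the random matrix $A^K$.*

**Proposition 3.4.** *Let $S$ have at least one edge. There is a null set $\mathcal N(S)$ such that the following holds for all $\theta\in\Theta(S)\setminus\mathcal N(S)$ and all integers $k,k'\ge1$. The matrix $A^k$ has $d$ distinct nonzero eigenvalues. Moreover, if a real matrix $R$ satisfies*
$$
R^{k'}=A^k,\qquad \Sigma-R\Sigma R^T\in\mathcal V, \tag{5}
$$
*then $k'=k$ and $R=AJ$ for some $J\in\mathcal J(S)$ with $J^k=I$.*

*Proof of Theorem 3.1.* The matrices $A$, $\Omega$ and $\Sigma$ are block diagonal along the components of $S$. They therefore commute with every $J\in\mathcal J(S)$. If (4) holds, then $A'=AJ$ and $\Sigma'=\Sigma$, and $(A')^k=A^k$ on the support of $\nu$. By (2), the two laws agree.

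Conversely, suppose that the laws agree, and let $\nu(k)>0$. By Lemma 3.3, we have $\Sigma'=\Sigma$ and $(A')^{k'}=A^k$ for some $k'$. Since $\Sigma-A'\Sigma (A')^T=\Omega'\in\mathcal V$, Proposition 3.4 gives $A'=AJ$ with $J\in\mathcal J(S)$ and $J^k=I$. The matrix $J=A^{-1}A'$ does not depend on the choice of $k$.

It follows that $\Omega'=\Omega$. Lemma 2.1 gives $B'=B$ and $D'=D$, and hence $C'=(I-B)A'=CJ$. Finally, $|\det A'|=|\det A|\in(0,1)$, and $|\det A|^K$ has the same law under $\nu$ and $\nu'$. Thus $\nu'=\nu$. ∎

Gaussianity enters only through Lemma 3.3. Under regular subsampling, (2) yields $\Sigma$ and $A^k$ directly, which gives the following variant.

**Corollary 3.5.** *Allow the errors in (1) to be any centered white noise with covariance $D$. Let $S$ have an edge, let $\theta\in\Theta(S)\setminus\mathcal N(S)$ and $\theta'\in\Theta$, and subsample the two processes regularly at rates $k$ and $k'$. If they give the same covariance matrix of $(Y_0,Y_1)$, then $k'=k$ and $\theta'=(B,CJ,D)$ with $J\in\mathcal J(S)$ and $J^k=I$.*

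*Proof of Lemma 3.3.* We have $Y_0\sim N(0,\Sigma)$. The characteristic function of $(Y_0,Y_1)$ at $(x,y)$ is
$$
\exp\{-\tfrac12(x^T\Sigma x+y^T\Sigma y)\}\;\mathbb E\exp\{-y^TA^K\Sigma x\}.
$$
Rescaling $x$ gives the moment generating function of the bounded random variable $y^TA^K\Sigma x$, and hence its law.

Now consider two models with the same observed law. The matrices $A^k$ and $(A')^k$, $k\geq1$, form a countable set. For two distinct members $F,F'$, the polynomial $y^T(F-F')\Sigma x$ is nonzero. Hence, for almost every $(x,y)$, the map $F\mapsto y^TF\Sigma x$ is injective on this set. For such a choice, equality of the laws of the scalar variables implies equality of the laws of the matrices. ∎

### 3.2. Reduction to a Single Edge

Uniqueness at one parameter value does not imply generic uniqueness in general, because further solutions may escape to infinity at that value. Here, the matrix roots near a suitable diagonal system form finitely many holomorphic branches, so every solution can be followed. We test each branch on one edge at a time.

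*Proof of Proposition 3.4.* Fix $k,k'$ and put $q=k/k'$.

*Step 1: an algebraic formulation.* Let the free parameters of $S$ range over $\mathbb C^N$. Since $G_0$ is acyclic, $A$ and $\Omega$ are polynomial in these parameters. Transposes are taken without complex conjugation. Let $U$ be the Zariski open set on which $A^k$ has distinct nonzero eigenvalues and $I-A\otimes A$ is invertible. On $U$, equation (2) defines a symmetric matrix $\Sigma$ that is a rational function of $\theta$.

For $\theta\in U$ and $R\in\mathbb C^{d\times d}$, call $(\theta,R)$ *spurious* if it satisfies (5) but violates the condition
$$
k'=k\quad\text{and}\quad A^{-1}R\text{ is diagonal and constant on each component of }S. \tag{6}
$$
The spurious pairs form a constructible set, that is, a finite Boolean combination of algebraic sets. By Chevalley's theorem, its projection $E\subset\mathbb C^N$ is also constructible. Consequently, $E$ either lies in a proper algebraic subset or contains a nonempty Zariski open set. We assume the latter and derive a contradiction.

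*Step 2: the branches.* Let $\theta^\circ$ be given by $B=0$, $D=I$ and a diagonal matrix $C$ with distinct entries in $(0,1)$. Then $\theta^\circ\in U$. On a small polydisc $\Delta\subset U$ around $\theta^\circ$, the eigenvalues $\lambda_i$ of $A$ and the corresponding spectral projections $P_i$ are holomorphic. We label them so that $\lambda_i=C_{ii}$ at $\theta^\circ$, and we take $\Delta$ so small that all $\lambda_i$ have positive real part.

A solution of $R^{k'}=A^k$ commutes with $A^k$, whose eigenvalues are distinct. For $\theta\in\Delta$, it is therefore one of the finitely many matrices
$$
R_\zeta=\sum_{i=1}^d\zeta_i\lambda_i^{q}P_i,\qquad \zeta_1^{k'}=\dots=\zeta_d^{k'}=1,
$$
where principal powers are used. By assumption, $E$ has full measure in $\Delta$. Hence there is a $\zeta$ such that $(\theta,R_\zeta)$ is spurious for all $\theta$ in a set of positive measure. A holomorphic function on $\Delta$ that vanishes on such a set vanishes identically. Applying this to the equations of the algebraic set $\mathcal V$ gives
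$$
\Psi:=\Sigma-R_\zeta\Sigma R_\zeta^T\in\mathcal V\qquad\text{on all of }\Delta. \tag{7}
$$

*Step 3: restriction to an edge.* Choose an edge $i\to j$ of $G_0$ or of $G_1$. Let $a=C_{ii}$, $b=C_{jj}$ and the weight $t$ of this edge vary over real values near $\theta^\circ$. Keep all other parameters at their values in $\theta^\circ$. Then $A$ is triangular up to a permutation, with $\lambda_i=a$ and $\lambda_j=b$. Each of $A$, $\Sigma$, $R_\zeta$ and $\Psi$ is the direct sum of a block on $\{i,j\}$ and a diagonal matrix.

The diagonal entries of $\Psi$ are nonzero near $\theta^\circ$, because at $\theta^\circ$ they equal $(1-\zeta_l^2\lambda_l^{2q})/(1-\lambda_l^2)$. Suppose that $\Psi\in\mathcal V(\mathcal Q,\pi)$. If $i$ and $j$ lie in different blocks of $\mathcal Q$, then $\Psi_{ij}=0$. If they lie in the same block, the ratios of consecutive minors in (3) are all equal. When $i$ precedes $j$, the ratios at $i$ and $j$ are $\Psi_{ii}$ and $\delta/\Psi_{ii}$, where $\delta=\Psi_{ii}\Psi_{jj}-\Psi_{ij}^2$. The other order is symmetric. Thus (7) implies
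$$
\Psi_{ij}\,(\delta-\Psi_{ii}^2)\,(\delta-\Psi_{jj}^2)=0.
$$
The three factors are analytic in $(a,b,t)$, so one of them vanishes on an open set. Lemma 3.6 below then gives $q=1$ and $\zeta_i=\zeta_j$.

*Step 4: conclusion.* Since $S$ has an edge and Step 3 applies to every edge, $k'=k$ and $\zeta$ is constant on components. Throughout $\Delta$, the matrix $A$ is block diagonal along the components. The sum of the $P_i$ over a component is thus the coordinate projection onto that component. Hence $R_\zeta=A\operatorname{diag}(\zeta)$ on $\Delta$. This branch satisfies (6) and is never spurious, which is the desired contradiction.

Therefore $E\cup(\mathbb C^N\setminus U)$ lies in a proper algebraic subset of $\mathbb C^N$. Its real points form a null set. Let $\mathcal N(S)$ be the union of these sets over all pairs $(k,k')$, intersected with $\Theta(S)$.

If $\theta\notin\mathcal N(S)$ and a real matrix $R$ satisfies (5), then (6) holds. The real diagonal matrix $J=A^{-1}R$ commutes with $A$, so $R^k=A^k$ gives $J^k=I$. Its diagonal entries are therefore $\pm1$. ∎

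### 3.3. The Case of a Single Edge

It remains to study two variables with unit error variances, diagonal coefficients $C_{11}=a$ and $C_{22}=b$, and one edge $1\to2$ of weight $t$. Let $a,b\in(0,1)$ be distinct, let $t\in\mathbb R$, and let $q>0$ and $|\zeta_1|=|\zeta_2|=1$. Put $a'=\zeta_1a^q$, $b'=\zeta_2b^q$ and
$$
A=\begin{pmatrix}a&0\\u&b\end{pmatrix},\qquad R=\begin{pmatrix}a'&0\\u'&b'\end{pmatrix},\qquad u'=u\,\frac{a'-b'}{a-b}. \tag{8}
$$
The formula for $u'$ is equivalent to $AR=RA$, so $R$ is the block of $R_\zeta$ in Step 3. From (2) we obtain $\Sigma_{11}=1/(1-a^2)$ and
$$
(u,\Sigma_{12})=
\begin{cases}
\left(t,\ \dfrac{ta\,\Sigma_{11}}{1-ab}\right)&\text{for a lagged edge},\\[3mm]
\left(ta,\ \dfrac{t\,\Sigma_{11}}{1-ab}\right)&\text{for an instantaneous edge}.
\end{cases} \tag{9}
$$
In both cases, $\Sigma_{22}$ equals $1/(1-b^2)$ plus a multiple of $t^2$.

**Lemma 3.6.** *Let $\Psi=\Sigma-R\Sigma R^T$. If one of the functions $\Psi_{12}$, $\det\Psi-\Psi_{11}^2$ and $\det\Psi-\Psi_{22}^2$ vanishes on a nonempty open set of values $(a,b,t)$, then $q=1$ and $\zeta_1=\zeta_2$.*

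*Proof.* After multiplication by a power of $a-b$, each function is analytic on the connected set $(0,1)^2\times\mathbb R$. The function in question therefore vanishes whenever $a\ne b$.

Suppose first that $\Psi_{12}=(1-a'b')\Sigma_{12}-a'u'\Sigma_{11}$ vanishes. For a lagged edge, (8) and (9) give
$$
a(a-b)(1-a'b')=a'(a'-b')(1-ab).
$$
Letting $b\to0$ yields $a^2=\zeta_1^2a^{2q}$ for all $a$, so $q=1$. Letting $b\to a$ yields $\zeta_1=\zeta_2$. For an instantaneous edge we obtain
$$
(a-b)(1-a'b')=aa'(a'-b')(1-ab).
$$
Letting $b\to0$ yields $1=\zeta_1^2a^{2q}$, which is impossible.

Suppose next that $\det\Psi=\Psi_{ll}^2$ identically, where $l=1$ or $l=2$. At $t=0$, the matrix $\Psi$ is diagonal with nonzero diagonal entries. These entries must be equal, so
$$
\frac{1-\zeta_1^2a^{2q}}{1-a^2}=\frac{1-\zeta_2^2b^{2q}}{1-b^2}.
$$
Letting $b\to0$ shows that both sides equal one. Hence $q=1$ and $\zeta_1,\zeta_2\in\{-1,1\}$.

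Assume that $\zeta_1\ne\zeta_2$. Changing the sign of $R$ does not change $\Psi$, so we may take $a'=a$ and $b'=-b$. For fixed $a,b$ there are then real numbers $\beta,\gamma$ such that
$$
\Psi=\begin{pmatrix}1&\beta t\\ \beta t&1+\gamma t^2\end{pmatrix}.
$$
If $l=1$, then $\det\Psi=1$. If $l=2$, comparing the coefficients of $t^4$ gives $\gamma=0$, and again $\det\Psi=1$. In both cases $\det\Psi=\det\Omega$.

Write $\Sigma=LL^T$ with $L$ lower triangular. The matrices $L^{-1}AL$ and $L^{-1}RL$ are lower triangular, commute, and have diagonals $(a,b)$ and $(a,-b)$. If $\tau$ is the lower left entry of the first, that of the second is $\tau(a+b)/(a-b)$. Every real $2\times2$ matrix $F$ satisfies
$$
\det(I-FF^T)=1-\operatorname{tr}(FF^T)+(\det F)^2.
$$
Applying this to both matrices gives
$$
0=\det\Omega-\det\Psi=\frac{4ab\,\tau^2}{(a-b)^2}\det\Sigma.
$$
So $\tau=0$. Then $A\Sigma=L(L^{-1}AL)L^T$ is symmetric, which means that $(a-b)\Sigma_{12}=u\Sigma_{11}$. For $t\ne0$, equation (9) turns this into $a^2=1$ for a lagged edge and into $b(1-a^2)=0$ for an instantaneous edge. Both are false, so $\zeta_1=\zeta_2$. ∎

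**Remark 3.7.** Three hypotheses of Theorem 3.1 cannot be removed.

1. *An edge is needed.* Independent univariate autoregressions observed at rate $k$ are again independent autoregressions at rate one.
2. *Some restriction such as (A2) is needed.* Without it, the Cholesky decomposition of $\Sigma-A^k\Sigma(A^k)^T$ turns every regularly subsampled system into a system of the form (1) at rate one.
3. *Exceptional parameters exist.* Let $B=0$, $D=I$ and $C=\left(\begin{smallmatrix}a&c\\c&-a\end{smallmatrix}\right)$ with $c\ne0$ and $a^2+c^2<1$. At rate two, this system has the same law as the system with $C'=\sqrt{a^2+c^2}\,I$, which has no edges. Examples of this kind appear in [7].

## 4. Identifiability without Genericity

The null set in Theorem 3.1 is not explicit. We now treat two situations in which explicit conditions suffice. In this section neither the true nor the competing model has instantaneous effects, so $A=C$ and $A'=C'$. Only second moments are used.

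### 4.1. Acyclic Lagged Effects

For an acyclic lagged graph, the argument of Example 2.2 extends along a causal ordering.

**Theorem 4.1.** *Let $\theta,\theta'\in\Theta$ have $B=B'=0$, and subsample both at the same rate $k$. Suppose that the lagged graph of $\theta$ is acyclic and that $A^k$ has distinct nonzero eigenvalues. If the two covariance matrices of $(Y_0,Y_1)$ agree, then $D'=D$ and $A'=AJ$. Here $J$ is a diagonal sign matrix that is constant on the connected components of the lagged graph, and $J^k=I$.*

*Proof.* Order the nodes so that $A$ is lower triangular. The matrix $A'$ commutes with $(A')^k=A^k$, so it is a polynomial in $A^k$ and hence in $A$. It is thus lower triangular. Since it is real, $A'_{ii}=\zeta_iA_{ii}$ with $\zeta_i=\pm1$ and $\zeta_i^k=1$.

Suppose that some edge joins nodes with different signs $\zeta_i$, and let $j$ be the first node that is the head of such an edge. Put
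$$
H=\{i<j:\zeta_i=-\zeta_j\},\qquad F=A_{HH},\qquad b=A_{jj},\qquad u=A_{jH}^T\ne0.
$$
On the first $j-1$ nodes, $A$ and $\Sigma$ are block diagonal with respect to the two sign classes. The matrix $R=\zeta_jA'$ is a polynomial in $A$, and $F$ is diagonalizable. Hence the rows of $R$ indexed by $H$ are supported on $H$, with $R_{HH}=-F$, while $R_{jj}=b$.

Let $v=R_{jH}^T$. The $(j,H)$ block of $AR=RA$ reads $(F^T-bI)v=-(F^T+bI)u$. Since $b$ is not an eigenvalue of $F$, there is a vector $y$ with
$$
u=(F^T-bI)y,\qquad v=-(F^T+bI)y.
$$
Both $\Sigma-A\Sigma A^T$ and $\Sigma-R\Sigma R^T$ are diagonal. Their $(H,j)$ blocks give
$$
(I-bF)\Sigma_{Hj}=F\Sigma_{HH}(F^T-bI)y,\qquad
(I+bF)\Sigma_{Hj}=F\Sigma_{HH}(F^T+bI)y.
$$
Multiply the first equation on the left by $I+bF$ and the second by $I-bF$. Subtracting and cancelling the invertible matrix $F$, we obtain
$$
0=2b\,(\Sigma_{HH}-F\Sigma_{HH}F^T)\,y=2b\,D_{HH}\,y.
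$$
Thus $y=0$, which contradicts $u\neq0$.

The signs are therefore constant on components. Since $A$ is diagonalizable and block diagonal along the components, $A'=AJ$ with $J=\operatorname{diag}(\zeta)$. As $J$ commutes with $\Sigma$, equation (2) gives $D'=D$. ∎

### 4.2. Equal Error Variances

With equal error variances, we can allow both cycles and unknown random gaps. For any gap distribution, second moments determine
$$
M=\operatorname{Cov}(Y_1,Y_0)\Sigma^{-1}=\sum_{k\ge1}\nu(k)A^k,
$$
and $A$ commutes with $M$. Barsotti et al. [3] combine this observation with known zeros to identify Markov chains observed at random times. Here no zeros need to be known. Recall that a matrix is *nonderogatory* if each of its complex eigenspaces has dimension one. Every matrix that commutes with it is then a polynomial in it.

**Theorem 4.2.** *Let $\theta=(0,A,\sigma^2I)$ and $\theta'=(0,A',\sigma'^2I)$ belong to $\Theta$. Suppose that, with gap distributions $\nu$ and $\nu'$, they give the same covariance matrix of $(Y_0,Y_1)$. If $M$ is invertible and nonderogatory and $AA^T\ne A^TA$, then $\sigma'^2=\sigma^2$ and $A'=AJ$ for an orthogonal matrix $J$ that is a polynomial in $A$. In particular:*

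1. *If $A$ and $A^T$ have no common invariant subspace in $\mathbb C^d$ other than $\{0\}$ and $\mathbb C^d$, then $A'=\pm A$.*
2. *If the lagged graph of $\theta$ is acyclic, then $J$ is a diagonal sign matrix that is constant on connected components.*

**Remark 4.3.** Suppose that the lagged graph is acyclic and has an edge, and that the diagonal entries of $A$ are distinct and positive. Then the hypotheses on $A$ and $M$ hold for every $\nu$. Indeed, a triangular normal matrix is diagonal, and $x\mapsto\sum_k\nu(k)x^k$ is positive and strictly increasing on $(0,1)$.

*Proof of Theorem 4.2.* The matrix $A'$ commutes with $M$, so it is a polynomial in $M$. The matrix $M$ lies in the finite-dimensional algebra generated by $A$. Hence $A'$ is a polynomial in $A$, and the linear maps $Z\mapsto Z-AZA^T$ and $Z\mapsto Z-A'Z(A')^T$ commute. Applying them to $\Sigma$ in both orders gives
$$
A'(A')^T=(1-r)I+rAA^T,\qquad r=\sigma'^2/\sigma^2>0. \tag{10}
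$$

Since $A^T$ is not normal, it has a two-dimensional complex invariant subspace on which it is not normal. If $A^T$ is not diagonalizable, take the span of a Jordan chain of length two. Otherwise, take the span of two nonorthogonal eigenvectors for distinct eigenvalues.

Let $T$ be the restriction of $A^T$ to this subspace. The restriction of $(A')^T$ is a polynomial in $T$, so it equals $\beta I+\gamma T$ for some $\beta,\gamma\in\mathbb C$. Restricting the Hermitian forms in (10) to the subspace yields
$$
|\beta|^2I+\bar\beta\gamma\,T+\beta\bar\gamma\,T^*+|\gamma|^2T^*T=(1-r)I+r\,T^*T. \tag{11}
$$
The matrices $I,T,T^*,T^*T$ are linearly independent. To see this, note that their span does not change when a multiple of $I$ is subtracted from $T$. By Schur triangularization, we may thus assume that $T=\left(\begin{smallmatrix}0&x\\0&y\end{smallmatrix}\right)$ with $x\ne0$. Then $T^*T=\operatorname{diag}(0,|x|^2+|y|^2)$, and the four matrices span $\mathbb C^{2\times2}$.

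Comparing coefficients in (11) gives $|\gamma|^2=r$, $\bar\beta\gamma=0$ and $|\beta|^2=1-r$. Hence $r=1$, and (10) becomes $A'(A')^T=AA^T$. The matrix $A$ is invertible because $M$ is. Therefore $J=A^{-1}A'$ is orthogonal, and it is a polynomial in $A$.

Both $J$ and $J^T=J^{-1}$ commute with $A$, so the eigenspaces of $J$ are invariant under $A$ and $A^T$. This proves the first special case. In the second, $J$ is orthogonal and triangular in a topological order, hence diagonal. The relation $AJ=JA$ forces equal signs at adjacent nodes. ∎

## 5. Confidence Regions via Test Inversion

In practice, one does not know whether the parameter is close to an exceptional value. A confidence region should therefore be valid on all of $\Theta$ and small at generic parameters. We obtain such a region by inverting the split likelihood ratio test of Wasserman, Ramdas and Balakrishnan [17] over all causal structures, as Strieder and Drton [15] do for static equal-variance models. The sampling rate enters as one more unknown.

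Suppose that $Y_0,\dots,Y_{2n}$, with $n\ge2d$, come from the Gaussian model (1) under regular subsampling at an unknown rate $k\le k_{\max}$. Then $(Y_m)$ is a Gaussian autoregression with transition matrix $M=A^k$ and innovation covariance $W=\Sigma-M\Sigma M^T$. Let $(\hat M,\hat W)$ be the least squares estimate and the residual covariance from the first $n$ transitions. Almost surely, $\hat W$ is positive definite. Let $\ell$ be the conditional log-likelihood of the last $n$ transitions given $Y_n$. For $\alpha\in(0,1)$, define
$$
\mathcal R_n=\big\{(\theta',k')\in\Theta\times\{1,\dots,k_{\max}\}:\ \ell(\hat M,\hat W)-\ell(M',W')\le\log(1/\alpha)\big\},
$$
where $(M',W')$ is computed from $(\theta',k')$.

**Theorem 5.1.** *For every $\theta\in\Theta$ and $k\le k_{\max}$, the region $\mathcal R_n$ contains $(\theta,k)$ with probability at least $1-\alpha$. Suppose in addition that $\theta\in\Theta(S)\setminus\mathcal N(S)$ for a structure $S$ with an edge. Then, with probability tending to one, every element of $\mathcal R_n$ has $k'=k$, and*
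$$
\sup_{(\theta',k')\in\mathcal R_n}\ \min_{J\in\mathcal J(S):\,J^k=I}\|\theta'-(B,CJ,D)\|=O_P(n^{-1/2}),
$$
*where the supremum over an empty region is zero.*

*Proof.* Given $Y_0,\dots,Y_n$, the variable $\exp\{\ell(\hat M,\hat W)-\ell(M,W)\}$ is a likelihood ratio with the true density in the denominator. Its conditional expectation is one, and Markov's inequality gives the coverage statement.

Let $(\tilde M,\tilde W)$ maximize $\ell$, and let $\tilde\Gamma=n^{-1}\sum_{m=n}^{2n-1}Y_mY_m^T$. Then
$$
\begin{aligned}
\tfrac2n\{\ell(\tilde M,\tilde W)-\ell(M',W')\}
={}&\operatorname{tr}(W'^{-1}\tilde W)-\log\det(W'^{-1}\tilde W)-d\\
&+\operatorname{tr}\{W'^{-1}(M'-\tilde M)\tilde\Gamma(M'-\tilde M)^T\}.
\end{aligned} \tag{12}
$$
For a stable Gaussian autoregression, both $(\hat M,\hat W)$ and $(\tilde M,\tilde W)$ are within $O_P(n^{-1/2})$ of $(M,W)$, and $\tilde\Gamma\to\Sigma$ in probability [10, Chapter 3]. Thus (12) is $O_P(1/n)$ at $(\hat M,\hat W)$, and hence uniformly on $\mathcal R_n$.

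Both lines on the right of (12) are nonnegative. The first line forces the eigenvalues of $W'^{-1}\tilde W$ to be $1+O_P(n^{-1/2})$, and the second then controls $M'$. Since $M$ is stable, the solution of $\Sigma'=M'\Sigma'(M')^T+W'$ is smooth near $(M,W)$. Therefore
$$
\eta:=\|M'-M\|+\|\Sigma'-\Sigma\|=O_P(n^{-1/2})
$$
uniformly on $\mathcal R_n$. It remains to show that, for sufficiently small $\eta$, we have $k'=k$ and $\theta'=(B,CJ,D)+O(\eta)$ for an admissible $J$.

Because $M$ has distinct nonzero eigenvalues, the $k'$-th roots of nearby matrices form finitely many Lipschitz branches. So $A'$ is within $O(\eta)$ of a complex matrix $R$ with $R^{k'}=M$. There are only finitely many such pairs $(k',R)$. The matrix $A'$ is real and satisfies $\Sigma'-A'\Sigma'(A')^T\in\mathcal V$, and both conditions are closed. For small $\eta$, the matrix $R$ must therefore be real and satisfy (5). Proposition 3.4 gives $k'=k$ and $R=AJ$. It follows that $\Omega'=\Omega+O(\eta)$.

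The finitely many sets $\mathcal V(\mathcal Q,\pi)$ are closed. For small $\eta$, any one of them that contains $\Omega'$ also contains $\Omega$. By Lemma 2.1, both $(B,D)$ and $(B',D')$ then come from Cholesky decompositions in the same order. This decomposition is smooth, so $(B',D')=(B,D)+O(\eta)$ and $C'=(I-B')A'=CJ+O(\eta)$. ∎

**Remark 5.2.** Mapping $\mathcal R_n$ to an entry of $A^h(I-B)^{-1}$ gives a confidence set for a total effect on the time scale of the system. At generic parameters, this set concentrates at rate $n^{-1/2}$ around the true effect if $k$ is odd or $h$ is even. Otherwise it concentrates around the true effect and its negative.

## 6. Discussion

For first-order Gaussian systems with independent errors, subsampling generically destroys very little. Within every structure that has an edge, the only loss is one sign per connected component, and it occurs only when all gaps are even. This remains true when the gaps are random and their distribution is unknown. Instantaneous effects can be separated from artifacts of slow sampling when they connect variables of equal error variance.

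Our results do not subsume the non-Gaussian theory. The theorems in [7, 16] can apply at parameters that are exceptional for us, and [16] does not need (A2). For continuous-time models, Blevins [2] obtains generic identification from prior linear restrictions on the coefficients. Our results require no prior knowledge of either graph.

Several limitations remain. Genericity is understood with free diagonal coefficients $C_{ii}$, so Theorem 3.1 makes no claim about submodels in which a variable does not depend on its own past. We have not treated higher lag orders, hidden variables, or sampling times that depend on the process. The rate in Theorem 5.1 is pointwise, and it is not uniform in $\theta$ or $k$. Finally, a direct search involves up to $k^d$ matrix roots for each candidate rate $k$, and we do not give a polynomial-time estimator.
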